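\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\chains}{\mathrm{C}_\bullet}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{A finitely presented $E_\infty$-prop: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over any commutative ring, of Medina-Mardones' theorem that the prop $\cS$ generated by a counit, a coproduct, and a product of degree one is an $E_\infty$-prop. A single formula contracts every complex $\cS(n,m)$ with $n\geq1$, with no induction on the arity and no use of graphs. The freeness of the symmetric action is read off from a planar forest. We also derive the action of $\cS$ on the chains of a simplex from the Leibniz rule of an exterior algebra.
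\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To be a model of the $E_\infty$-operad, an operad must have contractible components on which the symmetric groups act freely. Medina-Mardones \cite{MM20} obtained such a model as the one-input part of a prop $\cS$ with three generators and three relations. This model acts on simplicial chains, where it recovers, up to signs, the operations of McClure--Smith \cite{MS03} and Berger--Fresse \cite{BF04}. It also acts on cubical chains \cite{KM21} and on Adams' cobar construction \cite{MR21}. The purpose of this note is to simplify the proof that $\cS$ is an $E_\infty$-prop.

The homology of $\cS$ is computed in \cite[\S3]{MM20} one output at a time. Two maps and a homotopy compare $\cS(n,m)$ with $\cS(n,m+1)$, a reduction procedure on graphs determines $\cS(n,0)$, and an induction assembles these steps. The cellular version \cite{MM21a} also adds one output at a time. We replace all of this by one observation. An operation $f$ and a fixed operation $c$ are the two projections of a single operation with $2m$ outputs, and the two projections are homotopic. The freeness of the symmetric action is said in \cite{MM20} to hold by construction. Since freeness need not survive the passage to a quotient, we prove it. Cutting one edge at each product orders the outputs of a graph, and the relations respect this order, so no normal form or confluence argument is needed.

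The closest precedent for our contraction is the remark in \cite[\S3.2]{MM21b} that the coproduct and the join give a homotopy between any two augmentation preserving chain endomorphisms of the chains of a simplex. That is our formula in biarity $(1,1)$, and we extend it to all biarities inside $\cS$ itself. Behind both lies the familiar fact that, in a category with products, any two parallel maps to $Y$ agree if the two projections $Y\times Y\to Y$ do. Spanning forests are a standard means of rigidifying graphs, and our order on the outputs generalizes the ordering of the values of a surjection by first occurrence.

The second section fixes terminology. The third contains the whole proof of the main result, Theorem~\ref{thm:main}. The fourth, which is independent of that proof, treats the action on simplicial chains. There the classical description of the augmented chains of a simplex as an exterior algebra replaces the six cases of \cite[\S4]{MM20} by one computation.

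\section{Preliminaries about props}

\subsection*{Conventions} Chain complexes are homologically graded, over a commutative ring $k$, and the Koszul sign rule is in force.

\subsection{$E_\infty$-props}
A \textbf{prop} $\cP$ is a strict symmetric monoidal category, enriched in chain complexes, whose objects are the tensor powers of one object. We write $\cP(n,m)$ for the complex of operations with $n$ inputs and $m$ outputs, $fg$ for composition, $f\ot g$ for the monoidal product, and $\id\in\cP(1,1)$ for the identity. An exponent on an operation always denotes a tensor power. The group $\Sigma_m$ acts on $\cP(n,m)$ by permuting outputs.

A chain complex $C$ determines a prop with $\End(C)(n,m)=\Hom(C^{\ot n},C^{\ot m})$. In particular $\End(k)(n,m)=k$, and both compositions of $\End(k)$ are the multiplication of $k$.

The complexes $\cP(1,m)$ form an operad $U(\cP)$. As in \cite{MM20}, we call $\cP$ an $E_\infty$\textbf{-prop} if $\cP(1,0)=k$, each $\cP(1,m)$ is a free $k[\Sigma_m]$-module, and there is an operad morphism $U(\cP)\to U(\End(k))$ that is a quasi-isomorphism in every arity.

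\subsection{Free props and presentations}\label{ss:free}
We use the standard construction of free props, see \cite{Mar08} and \cite[\S2]{MM20}. Fix a set of generators, each with a biarity and a degree. An $(n,m)$\textbf{-graph} is a finite directed graph without directed cycles, with $n$ numbered inputs and $m$ numbered outputs. Each vertex carries a generator, and its incoming and outgoing edges are numbered according to the biarity of that generator. Inputs and outputs count as edges, and an edge may be both.

The \textbf{free prop} $F$ is spanned in biarity $(n,m)$ by the isomorphism classes of $(n,m)$-graphs equipped with an ordering of their vertices of odd degree. The only relation is that a reordering multiplies by its sign. The \textbf{ideal} generated by a set of elements of $F$ is spanned by the results of substituting one of these elements into a graph.

\section{The prop $\cS$ is an $E_\infty$-prop}

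We recall the presentation of $\cS$, and then prove one lemma on its homology and one on its symmetric action.

\subsection{The presentation of $\cS$}

\begin{definition}[\cite{MM20}]
The prop $\cS$ is generated by a \textbf{counit}, a \textbf{coproduct}, and a \textbf{product}
\[
\eps\in\cS(1,0)_0,\qquad \Delta\in\cS(1,2)_0,\qquad \mu\in\cS(2,1)_1,
\]
with $\partial\eps=0$, $\partial\Delta=0$, and $\partial\mu=\eps\ot\id-\id\ot\eps$, modulo the ideal generated by
\[
\eps\mu,\qquad (\eps\ot\id)\Delta-\id,\qquad (\id\ot\eps)\Delta-\id.
\]
\end{definition}

These three elements are cycles, so the ideal is closed under $\partial$. The assignment $\eps\mapsto1$, $\Delta\mapsto1$, $\mu\mapsto0$ respects the differential and the relations, and hence defines a prop morphism
\[
\lambda\colon\cS\to\End(k).
\]
Every generator has an input, so the only graph without inputs is the empty one. Thus $\cS(0,m)=0$ for $m>0$, and $\cS(0,0)$ is spanned by the empty graph, which is left out in \cite{MM20}.

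\subsection{A contraction of $\cS$}

\begin{lemma}\label{lem:contraction}
For all $n\geq1$ and $m\geq0$, the map $\lambda\colon\cS(n,m)\to k$ is a chain homotopy equivalence. It is an isomorphism if $m=0$.
\end{lemma}

\begin{proof}
Every $f\in\cS(n,m)$ satisfies
\begin{equation}\label{eq:counit}
\eps^m f=\lambda(f)\,\eps^n .
\end{equation}
Indeed, this holds for permutations and, by the relations, for the three generators, and it is preserved by linear combinations, compositions, and tensor products. As $\lambda(\eps^n)=1$, the case $m=0$ of \eqref{eq:counit} is the second claim.

Exchanging adjacent factors $\eps$ and $\id$ in a tensor word changes it by a boundary, because $\partial\mu=\eps\ot\id-\id\ot\eps$. Hence there is $w\in\cS(2m,m)_1$ with
\[
\partial w=\eps^m\ot\id^m-\id^m\ot\eps^m .
\]
Choose $c\in\cS(1,m)_0$ with $\lambda(c)=1$, namely $\eps$, $\id$, or an iterated coproduct. It is a cycle, and $\eps^mc=\eps$ by \eqref{eq:counit}. For $f\in\cS(n,m)$ put
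\[
\boxed{\,h(f)=w\,(c\ot f)\,(\Delta\ot\id^{n-1}).\,}
\]
Using \eqref{eq:counit} and then the two counit relations, we get
\begin{align*}
\partial h(f)+h(\partial f)
&=(\eps^m\ot\id^m-\id^m\ot\eps^m)\,(c\ot f)\,(\Delta\ot\id^{n-1})\\
&=\big(\eps\ot f-\lambda(f)\,c\ot\eps^n\big)\,(\Delta\ot\id^{n-1})\\
&=f-\lambda(f)\,c\ot\eps^{n-1}.
\end{align*}
So the section $1\mapsto c\ot\eps^{n-1}$ of $\lambda$ is a homotopy inverse.
\end{proof}

\subsection{The symmetric action on $\cS$}

\begin{lemma}\label{lem:free}
For all $n,m\geq0$, the $k[\Sigma_m]$-module $\cS(n,m)$ is free in each degree.
\end{lemma}

\begin{proof}
In an $(n,m)$-graph $G$, detach from each product its second incoming edge. Every vertex is left with exactly one incoming edge and there are no directed cycles, so the result is a forest rooted at the inputs. The numbering of the inputs, and of the outgoing edges of the coproducts, orders its leaves from left to right. These leaves are the counits, the outputs, and one loose end for each product. We therefore obtain an order on the products of $G$, and an order $o(G)$ on the set $\{1,\dots,m\}$ of output labels.

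The order on the products is preserved by isomorphisms and does not depend on the output labels. We use it as the ordering of odd vertices in \S\ref{ss:free}. The isomorphism classes of graphs then form a $k$-basis of $F(n,m)$, which $\Sigma_m$ permutes without signs.

Let $G'$ be obtained from $G$ by inserting $(\eps\ot\id)\Delta$ or $(\id\ot\eps)\Delta$ into an edge. This adds a counit leaf to the forest and keeps the other leaves in order. So $o(G')=o(G)$, and the products of $G'$ and $G$ are ordered alike. By the latter, the ideal of relations is spanned by the differences $G'-G$, with no further signs, together with the graphs containing $\eps\mu$.

It follows that $\cS(n,m)$ has a homogeneous $k$-basis consisting of those classes of the equivalence relation generated by $G\sim G'$ in which no graph contains $\eps\mu$. The group $\Sigma_m$ permutes this basis, and $o$ maps it equivariantly to the set of total orders on $\{1,\dots,m\}$. The action on total orders is free, hence so is the action on the basis.
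\end{proof}

\begin{example}
Here is the cut for the graph of the cup-$1$ coproduct, read from top to bottom, with its product named $v$. The leaves appear in the order $1,2,v$.
\begin{center}
\fbox{\begin{tikzpicture}[scale=.65]
\draw (1.2,3.7)--(1.2,3)--(.5,2.3)--(-.4,1.5)--(0,.9)--(0,.2);
\draw (1.2,3)--(2.1,2.2)--(1.35,1.735);
\draw (1,1.52)--(0,.9);
\draw (.5,2.3)--(1.9,.9)--(1.9,.2);
\node at (-.35,.8) {$\scriptstyle v$};
\node at (0,-.1) {$\scriptstyle 1$};
\node at (1.9,-.1) {$\scriptstyle 2$};
\node at (3.5,1.8) {$\longmapsto$};
\begin{scope}[xshift=5.5cm]
\draw (1.2,3.7)--(1.2,3)--(.5,2.3)--(-.4,1.5)--(0,.9)--(0,.2);
\draw (.5,2.3)--(1.3,1.5)--(1.3,.2);
\draw (1.2,3)--(2.6,1.6)--(2.6,.3);
\draw[fill=white] (2.6,.3) circle [radius=.1];
\node at (0,-.1) {$\scriptstyle 1$};
\node at (1.3,-.1) {$\scriptstyle 2$};
\node at (2.6,-.1) {$\scriptstyle v$};
\end{scope}
\end{tikzpicture}}
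\end{center}
\end{example}

\begin{theorem}\label{thm:main}
The prop $\cS$ is an $E_\infty$-prop.
\end{theorem}

\begin{proof}
Take $n=1$ in Lemmas~\ref{lem:contraction} and~\ref{lem:free}. The required operad morphism is $U(\lambda)$.
\end{proof}

\begin{remark}
The contraction can be made fully explicit. The boundary of
\[
w=\sum_{0\leq i,j<m}\id^{i}\ot\eps^{j}\ot\mu\ot\eps^{m-1-j}\ot\id^{m-1-i}
\]
telescopes, first in $j$ and then in $i$, to $\eps^m\ot\id^m-\id^m\ot\eps^m$.
\end{remark}

\section{Simplicial chains and the prop $\cS$}

In this section we recover the structures on simplicial chains constructed in \cite[\S4]{MM20}.

\subsection{Standard simplices}

\begin{notation}
Let $\chains$ denote normalized chains and $\triangle^d$ the standard $d$-simplex. We identify $\chains(\triangle^d)$ with the span of the nonempty words in the exterior algebra $\Lambda$ on the vertices of $\triangle^d$, by
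\[
[v_0,\dots,v_q]=v_0\wedge\dots\wedge v_q .
\]
We write $|a|$ for the degree of $a$ as a chain, which is its word length minus one.
\end{notation}

\begin{theorem}\label{thm:simplex}
There is a prop morphism $\cS\to\End(\chains(\triangle^d))$, natural with respect to simplicial maps, that sends $\eps$ to the augmentation, $\Delta$ to the Alexander--Whitney diagonal
\[
[v_0,\dots,v_q]\mapsto\sum_{i=0}^q[v_0,\dots,v_i]\ot[v_i,\dots,v_q],
\]
and $\mu$ to the join $a\ot b\mapsto(-1)^{|a|}\,a\wedge b$.
\end{theorem}

\begin{proof}
It is classical that $\eps$ and $\Delta$ are natural chain maps satisfying the counit relations. The join is natural because simplicial maps act on $\Lambda$ by algebra maps, and $\eps\mu=0$ for degree reasons.

Let $D$ be the odd derivation of $\Lambda$ sending each vertex to $1$. Then $Da=\partial a+\eps(a)$ for every chain $a$. For homogeneous chains $a$ and $b$ we have $\eps(a\wedge b)=0$, so the Leibniz rule reads
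\[
\partial(a\wedge b)=\big(\partial a+\eps(a)\big)\wedge b-(-1)^{|a|}\,a\wedge\big(\partial b+\eps(b)\big).
\]
Since $\eps(a)=0$ unless $|a|=0$, this gives
\[
(\partial\mu)(a\ot b)=(-1)^{|a|}\,\partial(a\wedge b)-(-1)^{|a|}\,\partial a\wedge b+a\wedge\partial b=\eps(a)\,b-\eps(b)\,a. \qedhere
\]
\end{proof}

\subsection{Simplicial sets}

\begin{corollary}
The normalized chains of a simplicial set $X$ form a natural coalgebra over the $E_\infty$-operad $U(\cS)$, and its normalized cochains form a natural $U(\cS)$-algebra.
\end{corollary}

\begin{proof}
The complex $\chains(X)$ is the colimit of the complexes $\chains(\triangle^d)$ over all maps $\triangle^d\to X$. For $f\in\cS(1,m)$, the composites
\[
\chains(\triangle^d)\xrightarrow{\ f\ }\chains(\triangle^d)^{\ot m}\longrightarrow\chains(X)^{\ot m}
\]
are compatible by Theorem~\ref{thm:simplex}, so they define a natural map out of $\chains(X)$. The coalgebra axioms are equalities between natural maps out of $\chains(X)$, and they hold because they hold on standard simplices. Linear duality gives the statement for cochains.
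\end{proof}

\begin{thebibliography}{MM21b}

\bibitem[BF04]{BF04}
C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem[KM21]{KM21}
R.~M. Kaufmann and A.~M. Medina-Mardones, \emph{A combinatorial $E_\infty$-algebra structure on cubical cochains and the Cartan--Serre map}, arXiv:2107.00669.

\bibitem[Mar08]{Mar08}
M.~Markl, \emph{Operads and PROPs}, Handbook of Algebra, vol.~5, Elsevier, 2008, 87--140.

\bibitem[MM20]{MM20}
A.~M. Medina-Mardones, \emph{A finitely presented $E_\infty$-prop I: algebraic context}, Higher Structures \textbf{4} (2020), no.~2, 1--21. References are to arXiv:1808.00854.

\bibitem[MM21a]{MM21a}
A.~M. Medina-Mardones, \emph{A finitely presented $E_\infty$-prop II: cellular context}, Higher Structures \textbf{5} (2021), no.~1, 186--203.

\bibitem[MM21b]{MM21b}
A.~M. Medina-Mardones, \emph{The diagonal of cellular spaces and effective algebro-homotopical constructions}, arXiv:2111.06164.

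\bibitem[MR21]{MR21}
A.~M. Medina-Mardones and M.~Rivera, \emph{Adams' cobar construction as a monoidal $E_\infty$-coalgebra model of the based loop space}, arXiv:2108.02790.

\bibitem[MS03]{MS03}
J.~E. McClure and J.~H. Smith, \emph{Multivariable cochain operations and little $n$-cubes}, J. Amer. Math. Soc. \textbf{16} (2003), 681--704.

\end{thebibliography}

\end{document}
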